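\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
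\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rr}{\mathrm r}

\begin{document}
\title{Torsion classes of coherent sheaves over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective scheme over a commutative Noetherian ring $R$. A torsion class of $\coh X$ is determined by the torsion classes that it induces on the fibres, and these are compatible with specialization. We ask whether every compatible family arises in this way. We prove that it does, for arbitrary $R$, when the fibres have dimension at most one and when $X=\bP^2_R$. Over the integers, it does not for the square of a curve of genus at least two, nor for any $X$ whose generic fibre has dimension at least three. Thus the torsion classes of $\coh\bP^n_\bZ$ are classified by the compatible families if and only if $n\le2$.
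\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be a commutative Noetherian ring and $X$ a projective scheme over $R$. This paper concerns the classification of \emph{torsion classes} of $\coh X$, that is, of subcategories closed under quotients and extensions. We write $\tors X$ for the poset that they form.

For $X=\Spec R$, torsion classes correspond to specialization closed subsets \cite{Gab,SW}. Saito extended this to the torsion classes of $\coh X$ which are stable under tensoring with line bundles \cite{Sai}. Without that assumption there are many more, already for the projective line over a field \cite{GKR}. For example, the classes defined by bounds on Harder--Narasimhan slopes are not stable under twists. We therefore regard torsion classes over fields as given, and ask how they fit together over $R$.

For $\p\in\Spec R$, let $X_{\kappa(\p)}$ be the fibre of $X$ and $F_{\kappa(\p)}$ the restriction of $F\in\coh X$ to it. We shall see that there is an embedding of posets
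\[
\Phi:\tors X\longrightarrow\prod_{\p\in\Spec R}\tors X_{\kappa(\p)},\qquad
\cT\mapsto(\cT^\p)_\p,\quad \cT^\p:=\{F_{\kappa(\p)}\mid F\in\cT\}.
\]
Different fibres are related as follows. For $\p\supseteq\q$ and $\cY\in\tors X_{\kappa(\p)}$, put
\[
\psi_\p(\cY):=\{F\in\coh X_{R_\p}\mid F_{\kappa(\p)}\in\cY\},\qquad
\rr_{\p\q}(\cY):=\{F_{\kappa(\q)}\mid F\in\psi_\p(\cY)\}.
\]
A family $\cX=(\cX^\p)_\p$ of torsion classes on the fibres is \emph{compatible} if $\cX^\q\subseteq\rr_{\p\q}(\cX^\p)$ whenever $\p\supseteq\q$. Families in the image of $\Phi$ have this property. We call $X$ \emph{compatible} if there are no other compatible families.

These notions were introduced by Iyama and Kimura for module-finite $R$-algebras \cite{IK1}, and they asked which algebras are compatible. They proved compatibility over semilocal rings of dimension one \cite[Theorem 1.5]{IK1}, and for path algebras of extended Dynkin quivers over a class of rings containing the Dedekind domains \cite{IK2}. We study the geometric form of their question.

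\begin{que}\label{que}
Which projective schemes over $R$ are compatible?
\end{que}

Our first main result needs no assumption on $R$, and none on flatness or singularities.

\begin{thm}\label{thm-yes}
Let $R$ be a commutative Noetherian ring and $X$ a projective $R$-scheme satisfying one of the following conditions.
\begin{enumerate}[\rm(I)]
\item $\dim X_{\kappa(\q)}\le1$ for each non-maximal prime ideal $\q$ of $R$.
\item $X$ is a closed subscheme of $\bP^2_R$.
\end{enumerate}
Then $X$ is compatible. Hence $\Phi$ is an isomorphism of posets from $\tors X$ to the set of compatible families.
\end{thm}

The second main result shows that a restriction on the dimension is necessary.

\begin{thm}\label{thm-no}
Let $R=\bZ[1/n]$ with $n\ge1$. A projective $R$-scheme $X$ is not compatible in either of the following cases.
\begin{enumerate}[\rm(a)]
\item $X=C\times_RC$, where $C$ is a smooth projective $R$-curve with geometrically connected fibres of genus at least two.
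\item $\dim X_\bQ\ge3$.
\end{enumerate}
\end{thm}

\begin{cor}
The scheme $\bP^n_\bZ$ is compatible if and only if $n\le2$.
\end{cor}

Over $\bZ$, these theorems answer Question \ref{que} unless $\dim X_\bQ=2$, and they show that both answers occur in dimension two. We do not decide the question for an arbitrary surface.

Both theorems rest on the following description of the image of $\Phi$, which holds for all $X$. A family $\cX$ \emph{spreads out at $\q$} if, for each $F\in\coh X$ with $F_{\kappa(\q)}\in\cX^\q$, there is a non-empty open subset $U$ of $V(\q)$ such that $F_{\kappa(\p)}\in\cX^\p$ for all $\p\in U$.

\begin{thm}[Theorem \ref{thm-image}]
A family lies in the image of $\Phi$ if and only if it is compatible and spreads out at every prime ideal.
\end{thm}

A failure to spread out produces isolated points of Quot schemes in a dense set of fibres. If their Hilbert polynomials are bounded, then these points lift to the generic fibre, and this contradicts compatibility. We prove such a bound for curves and for the plane. On $C\times_RC$, the graphs of Frobenius are isolated and unbounded, and they do not lift.

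Section \ref{sec-pre} describes the image of $\Phi$. Theorem \ref{thm-yes} is proved in Section \ref{sec-solid} and Theorem \ref{thm-no} in Section \ref{sec-no}. In Section \ref{sec-line} we list the torsion classes of $\coh\bP^1_R$ for arbitrary $R$.

\medskip\noindent\textbf{Conventions.}
Subcategories are full and closed under isomorphisms. We fix a very ample line bundle $\cO(1)$ on $X$. For an $R$-algebra $R'$, the base changes of $X$ and $F$ are $X_{R'}$ and $F_{R'}$, and $F_\p:=F_{R_\p}$. We put $V(\q):=\{\p\in\Spec R\mid\p\supseteq\q\}$. The closed set $\Supp_RF$ is the image of $\Supp F$ in $\Spec R$. We write $\cT^\perp:=\{G\mid\Hom(\cT,G)=0\}$ and ${}^\perp Q:=\{F\mid\Hom(F,Q)=0\}$. Given a torsion class $\cT$, each $F$ has a largest subsheaf $N$ in $\cT$, its \emph{torsion part}, and $F/N\in\cT^\perp$.

When $R$ is a domain, to \emph{shrink} $R$ is to invert a non-zero element. We use generic flatness and the standard spreading out of finitely presented data \cite[6.9.1, \S8, \S9]{EGA}.

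\section{Preliminaries on torsion classes of coherent sheaves}\label{sec-pre}
The arguments of this section adapt those given for algebras in \cite[Theorem 3.16, Propositions 3.20 and 3.34]{IK1}. The method of finding a model over an open set and then correcting it along the complement is taken from \cite[Section 5.2]{IK2}.

\subsection{Basic results}
Recall that $\Hom$ and $\Ext^1$ of coherent sheaves on $X$ commute with localization of $R$. Every coherent sheaf on $X_{R_\p}$ has the form $F_\p$, and every coherent subsheaf of $F_\p$ has the form $N_\p$ with $N\subseteq F$.

\begin{lem}\label{lem-basic}
Let $\cT\in\tors X$ and $\p\in\Spec R$.
\begin{enumerate}[\rm(a)]
\item $\cT_\p:=\{F_\p\mid F\in\cT\}$ is a torsion class of $\coh X_{R_\p}$. If $G\in\cT^\perp$, then $G_\p\in(\cT_\p)^\perp$.
\item $\cT^\p=\cT_\p\cap\coh X_{\kappa(\p)}$, and this is a torsion class of $\coh X_{\kappa(\p)}$.
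\item Let $G\in\cT^\perp$ be a quotient of $F\in\coh X$. If $\p$ is minimal in $\Supp_RG$, then $F_{\kappa(\p)}\notin\cT^\p$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Quotients of $F_\p$ come from quotients of $F$. A class in $\Ext^1(F''_\p,F'_\p)$ comes from $\Ext^1(F'',F')$ after multiplication by a unit of $R_\p$, which does not change the middle term. The last assertion holds because $\Hom$ localizes.

(b) If $F\in\cT$, then $F/\p F\in\cT$ and $(F/\p F)_\p=F_{\kappa(\p)}$. If $F_\p$ is killed by $\p$, then $F_\p=F_{\kappa(\p)}$. This gives the equality, and the rest follows from (a).

(c) The sheaf $G_\p$ is non-zero and is killed by a power of $\p$. Each $\p^iG_\p/\p^{i+1}G_\p$ is a quotient of a finite direct sum of copies of $F_{\kappa(\p)}$. So $F_{\kappa(\p)}\in\cT^\p$ would give $G_\p\in\cT_\p\cap(\cT_\p)^\perp=0$.
\end{proof}

For a family $\cX$, let
\[
\Psi(\cX):=\{F\in\coh X\mid F_{\kappa(\p)}\in\cX^\p\text{ for all }\p\}.
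\]
Restriction to a fibre is right exact, so $\Psi(\cX)$ and $\psi_\p(\cY)$ are torsion classes. By Lemma \ref{lem-basic}(b), applied over $R_\p$, so is $\rr_{\p\q}(\cY)=\psi_\p(\cY)^\q$.

\begin{prop}\label{prop-embed}
We have $\Psi\Phi(\cT)=\cT$ for each $\cT\in\tors X$. In particular, $\Phi$ is an embedding of posets.
\end{prop}
\begin{proof}
Clearly $\cT\subseteq\Psi\Phi(\cT)$. Let $F\in\Psi\Phi(\cT)$, and let $G$ be its quotient by the torsion part for $\cT$. By Lemma \ref{lem-basic}(c), $\Supp_RG$ has no minimal element. Hence $G=0$. Finally, both $\Phi$ and $\Psi$ preserve inclusions.
\end{proof}

\subsection{The image of $\Phi$}

\begin{thm}\label{thm-image}
A family $\cX$ lies in the image of $\Phi$ if and only if it is compatible and spreads out at every prime ideal.
\end{thm}
\begin{proof}
Let $\cX=\Phi(\cT)$. If $G\in\cT$, then $G_\p\in\psi_\p(\cT^\p)$, so $\cX$ is compatible. If $F_{\kappa(\q)}\simeq G_{\kappa(\q)}$ with $G\in\cT$, then $F/\q F$ and $G/\q G$ become isomorphic after inverting an element of $R\setminus\q$. Thus $\cX$ spreads out at $\q$.

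Conversely, assume both conditions. We prove $\cX=\Phi\Psi(\cX)$. It suffices to find, for each $\q$ and each $E\in\cX^\q$, a sheaf $F\in\Psi(\cX)$ with $F_{\kappa(\q)}\simeq E$. For $F\in\coh X$, let $Z(F)$ be the closure of $\{\p\mid F_{\kappa(\p)}\notin\cX^\p\}$. Among the sheaves with $\q F=0$ and $F_\q\simeq E$, choose one for which $Z(F)$ is minimal. Since $\cX$ spreads out at $\q$, we have $Z(F)\subseteq V(\q)\setminus\{\q\}$. We claim that $Z(F)$ is empty.

Suppose that $\p$ is a generic point of $Z(F)$. Let $G$ be the quotient of $F_\p$ by its torsion part for $\psi_\p(\cX^\p)$. Each prime $\p'\subsetneq\p$ lies outside $Z(F)$, so
\[
F_{\kappa(\p')}\in\cX^{\p'}\subseteq\rr_{\p\p'}(\cX^\p)=\psi_\p(\cX^\p)^{\p'}.
\]
By Lemma \ref{lem-basic}(c) over $R_\p$, no such $\p'$ is minimal in $\Supp_{R_\p}G$. Hence $G$ is killed by a power of $\p$.

Let $j:X_{R_\p}\to X$ be the natural map, and let $F'$ be the kernel of $F\to j_*G$. Then $F/F'$ is killed by a power of $\p$. So $F'_\q\simeq E$ and $Z(F')\subseteq Z(F)$. Moreover $F'_\p\in\psi_\p(\cX^\p)$, that is, $F'_{\kappa(\p)}\in\cX^\p$. Since $\cX$ spreads out at $\p$, and $\p$ is a generic point of $Z(F)$, it follows that $\p\notin Z(F')$. This contradicts the choice of $F$.
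\end{proof}

\section{Solid subsheaves and compatibility}\label{sec-solid}
A subsheaf $N\subseteq F$ is \emph{solid} if $\Hom(N,F/N)=0$. Torsion parts are solid. We follow the terminology of Enomoto, who showed that solid submodules of a finite dimensional module are isolated in its varieties of submodules \cite{Eno}. Solidity and Hilbert polynomials are unchanged by extension of the base field.

\begin{dfn}
We say that $X$ is \emph{bounded at $\q$} if each $F\in\coh X$ admits a non-empty open subset $U\subseteq V(\q)$ with the following property. The sheaves $F_{\kappa(\p)}/N$, where $\p\in U$ and $N\subseteq F_{\kappa(\p)}$ is solid, have only finitely many Hilbert polynomials.
\end{dfn}

\subsection{Lifting solid subsheaves}
We use two facts on Quot schemes; see \cite{Gro} and \cite[Section 2.2]{HL}. The flat quotients of a coherent sheaf with a given Hilbert polynomial are represented by a projective scheme over the base. Over a field, the tangent space at a rational point $[F\twoheadrightarrow F/N]$ is $\Hom(N,F/N)$.

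\begin{prop}\label{prop-lift}
If $X$ is bounded at $\q$, then each compatible family spreads out at $\q$.
\end{prop}
\begin{proof}
Let $\cX$ be compatible and $F_{\kappa(\q)}\in\cX^\q$. Put $A:=R/\q$ and $K:=\kappa(\q)$. Take $U\subseteq\Spec A$ as in the definition. Let $\Quot$ be the scheme of quotients of $F_A$ whose Hilbert polynomial is one of the finitely many that occur. It is of finite type over the domain $A$. After making $U$ smaller, it is flat over $U$.

Let $\p\in U$, let $N$ be the torsion part of $F_{\kappa(\p)}$ for $\cX^\p$, and put $Q:=F_{\kappa(\p)}/N$. We prove $Q=0$. Since $N$ is solid, $Q$ defines a $\kappa(\p)$-point of $\Quot$ at which the fibre over $\p$ has zero tangent space. So the local ring $B$ of $\Quot$ at this point is flat over $A_\p$ and satisfies $B/\p B=\kappa(\p)$. The universal quotient gives a surjection $F_B\to\cQ$, where $\cQ$ is flat over $B$ and $\cQ/\p\cQ=Q$.

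By compatibility, there is $G\in\coh X_{R_\p}$ with $G_{\kappa(\p)}\in\cX^\p$ and $G_K\simeq F_K$. Since $Q\in(\cX^\p)^\perp$, we have $\Hom(G_B,Q)=0$. By flatness, each $\p^i\cQ/\p^{i+1}\cQ$ is a finite direct sum of copies of $Q$. Hence the image of any morphism $G_B\to\cQ$ lies in $\p^i\cQ$ for all $i$. By Krull's intersection theorem, the support of this image misses the closed fibre. As $X_B$ is proper over the local ring $B$, the image is zero. Thus $\Hom(G_B,\cQ)=0$.

Tensoring with $K$ over $A$ gives $\Hom(F_B\otimes_AK,\cQ\otimes_AK)=0$. But $\cQ\otimes_AK$ is a quotient of $F_B\otimes_AK$, so it vanishes. Since $\cQ$ is flat over $A$, we get $\cQ=0$, and hence $Q=0$.
\end{proof}

\subsection{Boundedness for curves}
The aim of this subsection is the following result.

\begin{prop}\label{prop-curve}
If $\dim X_{\kappa(\q)}\le1$, then $X$ is bounded at $\q$.
\end{prop}

We first work over an algebraically closed field $k$. Let $C$ be a projective $k$-scheme of dimension at most one, $F\in\coh C$ and $s\ge1$. We say that $(C,F)$ has \emph{type $s$} if the following hold.
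\begin{enumerate}[\rm(i)]
\item $\cO_C$ and $F$ have filtrations of length at most $s$ whose factors have the form $\cO_\Gamma(l)$, where $|l|\le s$ and $\Gamma\subseteq C$ is an integral curve or a reduced point.
\item For each curve $\Gamma$ occurring in (i), there is a section $h_\Gamma$ of $\cO_C(e)$, for some $0\le e\le s$, which is non-zero on $\Gamma$ and vanishes on all the other subschemes occurring in (i).
\end{enumerate}
We write $\chi(F(t))=t\deg F+\chi(F)$.

\begin{lem}\label{lem-curve}
Assume that $(C,F)$ has type $s$. If $N\subseteq F$ is solid, then
\[
\chi(F/N)\le(2s^2+2s+1)\deg F+s.
\]
\end{lem}
\begin{proof}
Let $0=F_0\subset F_1\subset\cdots$ be the filtration of $F$ in (i). Let $\Gamma$ be a curve occurring in (i), with generic point $\xi$, and let $h:=h_\Gamma$ have degree $e$. We begin with two observations.
\begin{enumerate}[(A)]
\item If $G$ is a subsheaf of some $F/F_i$ and $G_\xi=0$, then $h^sG=0$.
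\item If $G\subseteq F$ and $G_\xi\ne0$, then $\Hom(G,\cO_\Gamma(s^2+s))\ne0$.
\end{enumerate}
For (A), consider the induced filtration of $G$. Those of its factors that embed in some $\cO_\Gamma(l)$ vanish, and the others are killed by $h$. For (B), take the least $i$ with $G_\xi\subseteq(F_i)_\xi$. Then $F_i/F_{i-1}\simeq\cO_\Gamma(l)$ for some $l\le s$. By (A), applied to the image of $G$ in $F/F_i$, multiplication by $h^s$ maps $G$ into $F_i(es)$. The composite $G\to\cO_\Gamma(l+es)$ is non-zero at $\xi$, and $\cO_\Gamma(l+es)$ embeds in $\cO_\Gamma(s^2+s)$.

Put $Q:=F/N$, let $Q_0$ be its largest subsheaf of finite length, and put $\overline Q:=Q/Q_0$. A point $x$ of $\Supp N\cap\Supp Q_0$ would give a non-zero morphism $N\twoheadrightarrow k(x)\hookrightarrow Q$. So these supports are disjoint, and this has two consequences. First, $Q_0$ is isomorphic to a subsheaf of $F$, so its length is at most $s$ by (i). Second, $\Ext^1(N,Q_0)=0$, so $\Hom(N,\overline Q)=0$.

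Suppose that there is a non-zero morphism $\cO_C(m)\to\overline Q$. Restrict it to the smallest term of the filtration of $\cO_C(m)$ on which it is non-zero. Since $\overline Q$ has no non-zero subsheaf of finite length, we obtain an injection $\cO_\Gamma(m')\hookrightarrow\overline Q$, where $\Gamma$ is a curve occurring in (i) and $m'\ge m-s$. Let $\xi$, $h$ and $e$ be as above.

(Case 1) Assume $N_\xi\ne0$. If $m'\ge s^2+s$, then (B) gives a non-zero morphism
\[
N\to\cO_\Gamma(s^2+s)\hookrightarrow\cO_\Gamma(m')\hookrightarrow\overline Q,
\]
which is impossible. Hence $m'<s^2+s$.

(Case 2) Assume $N_\xi=0$. By (A), $h^s$ kills the kernel of $F\to\overline Q$. So it induces a morphism $\overline Q\to F(es)$, which is bijective at $\xi$. Therefore $\cO_\Gamma(m'-es)$ embeds in $F$. Applying (B) to this subsheaf gives $m'-es\le s^2+s$.

In both cases $m\le2s^2+2s$. For $m_0:=2s^2+2s+1$ we thus have $H^0(\overline Q(-m_0))=0$, and so $\chi(\overline Q(-m_0))\le0$. Hence $\chi(Q)\le m_0\deg\overline Q+s\le m_0\deg F+s$.
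\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-curve}]
Replacing $R$ by $R/\q$, we may assume that $R$ is a domain and $\q=0$. Let $K$ be the quotient field, and let $F\in\coh X$.

Over $\overline K$, filtrations as in (i) exist by \cite[Proposition I.7.4]{Har}, and sections as in (ii) exist by ampleness. So $(X_{\overline K},F_{\overline K})$ has type $s$ for some $s$. These finitely many data are defined over a finite extension of $K$. After shrinking $R$, they extend over a domain $R'\supseteq R$ which is finite over $R$. Shrinking again, we may assume that all factors are flat over $R'$, that each $\Gamma$ has geometrically integral fibres \cite[9.7.7]{EGA}, and that $h_\Gamma$ is non-zero on every fibre of $\Gamma$. Then every geometric fibre $(X_k,F_k)$ over $R$ has type $s$.

We may also assume that $F$ is flat over $R$, so that $\deg F_k$ is constant. Choose $t\ge0$ with $H^1(F_k(t))=0$ for all geometric fibres. Every quotient $Q$ of $F_k$ satisfies $0\le\deg Q\le\deg F_k$ and $H^1(Q(t))=0$, so $\chi(Q)\ge-t\deg F_k$. If the kernel of $F_k\to Q$ is solid, then Lemma \ref{lem-curve} bounds $\chi(Q)$ from above. Hence only finitely many Hilbert polynomials occur.
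\end{proof}

\subsection{Boundedness for the projective plane}

\begin{prop}\label{prop-plane}
The scheme $\bP^2_R$ is bounded at every prime ideal.
\end{prop}
\begin{proof}
Again we may assume that $R$ is a domain with quotient field $K$ and that $\q=0$. Let $F\in\coh\bP^2_R$. The quotient of $F_K$ by its largest subsheaf of rank zero embeds in a direct sum of line bundles. So after shrinking $R$ we find a subsheaf $T\subseteq F$ and an integer $a\ge2$ with the following properties, where $k$ runs over the geometric points of $\Spec R$.
\begin{enumerate}[\rm(i)]
\item $T$ and $F/T$ are flat over $R$, and $\dim\Supp T_K\le1$.
\item $F_k/T_k$ embeds in a finite direct sum of copies of $\cO(a)$.
\item For $t\ge a-3$, the sheaf $F_k(t)$ is globally generated and has no higher cohomology.
\end{enumerate}
Below, the constants implied by $O(\cdot)$ are independent of $k$ and of the subsheaf considered. By (iii), $F_k$ is a quotient of a fixed number of copies of $\cO(-a)$. Hence
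\begin{equation}\label{eq-bounds}
\dim H^2(F_k(-a))=O(1),\qquad\dim\Hom(F_k,F_k(-3))=O(1).
\end{equation}

Let $N\subsetneq F_k$ be solid and $Q:=F_k/N$. If $N\subseteq T_k$, then $N$ is solid in $T_k$. By Proposition \ref{prop-curve}, applied to the scheme-theoretic support of $T$, such subsheaves have finitely many Hilbert polynomials once $R$ is shrunk. In the rest we assume $N\not\subseteq T_k$. By (ii), $\Hom(N,\cO(a))\ne0$. In particular $\Supp N=\bP^2_k$, so solidity implies that $Q$ has no non-zero subsheaf of finite length.

We claim that, for each integer $j$,
\begin{equation}\label{eq-key}
\Hom(N,\cO(j))\ne0\ \Longrightarrow\ H^0(Q(-j))=0.
\end{equation}
Divide a non-zero morphism $N\to\cO(j)$ by the equation of its divisorial zero locus. This gives $\varphi:N\to\cO(j')$ with $j'\le j$ and with cokernel of finite length. Any $\sigma:\cO(j')\to Q$ satisfies $\sigma\varphi=0$ by solidity. So the image of $\sigma$ has finite length, and $\sigma=0$. Thus $H^0(Q(-j'))=0$. A general linear form acts injectively on $Q$, and \eqref{eq-key} follows.

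Taking $j=a$ gives $H^0(Q(-a))=0$. On the other hand, $H^0(Q(a))\ne0$ by (iii), so taking $j=-a$ gives $\Hom(N,\cO(-a))=0$. By Serre duality, $H^2(N(a-3))=0$, and then (iii) shows that $Q(a-3)$ has no higher cohomology. Therefore
\[
\chi(Q(a-3))\ge0,\qquad\chi(Q(-a))\le\dim H^2(F_k(-a))=O(1).
\]
Write $\operatorname{ch}Q=(\rho,d,x)\in\bZ\times\bZ\times\frac12\bZ$. The rank $\rho$ is bounded, and
\[
\chi(Q(t))=\tfrac12\rho(t+1)(t+2)+d\,(t+\tfrac32)+x.
\]
So the two inequalities give
\begin{equation}\label{eq-x}
|x|\le(a-\tfrac32)\,d+O(1).
\end{equation}

By Riemann--Roch, $\chi(Q,Q)=\rho^2+2\rho x-d^2$, and $\chi(F_k,Q)$ is a fixed linear form in $(\rho,d,x)$. With \eqref{eq-x} we obtain
\[
\chi(N,Q)=\chi(F_k,Q)-\chi(Q,Q)=d^2+O(|d|+1).
\]
However, $\Hom(N,Q)=0$, so Serre duality and \eqref{eq-bounds} give
\[
\chi(N,Q)\le\dim\Ext^2(N,Q)=\dim\Hom(Q,N(-3))\le\dim\Hom(F_k,F_k(-3))=O(1).
\]
Thus $d$ is bounded, and so is $x$ by \eqref{eq-x}. This leaves finitely many Hilbert polynomials.
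\end{proof}

\subsection{Proof of Theorem \ref{thm-yes}}
Let $\cX$ be a compatible family. It spreads out at each maximal ideal for trivial reasons. At every other prime ideal, $X$ is bounded. Under (I) this is Proposition \ref{prop-curve}. Under (II) it follows from Proposition \ref{prop-plane}, since pushforward along a closed immersion preserves subsheaves and morphisms. By Proposition \ref{prop-lift}, $\cX$ spreads out at every prime ideal. Theorem \ref{thm-image} and Proposition \ref{prop-embed} complete the proof. \qed

\section{Non-compatible schemes over the integers}\label{sec-no}
Throughout this section, $R=\bZ[1/n]$, and $p$ denotes a prime number not dividing $n$. We use the following criterion.

\begin{lem}\label{lem-criterion}
Let $F\in\coh X$. Assume that for infinitely many $p$ there are $Q_p\in\coh X_{\bF_p}$ and $G_p\in\coh X_{\bZ_{(p)}}$ such that
\[
(G_p)_\bQ\simeq F_\bQ,\qquad\Hom(G_p,Q_p)=0,\qquad\Hom(F,Q_p)\ne0.
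\]
Then $X$ is not compatible.
\end{lem}
\begin{proof}
Put $\cX^{(p)}:={}^\perp Q_p$ for these primes and $\cX^{(p)}:=\coh X_{\bF_p}$ for the others. Let $\cX^{(0)}$ be the smallest torsion class containing $F_\bQ$. For every $p$, the torsion class $\rr_{(p)(0)}(\cX^{(p)})$ contains $F_\bQ$, so $\cX$ is compatible. But $F_{\bF_p}\notin\cX^{(p)}$ for infinitely many $p$, so $\cX$ does not spread out at $(0)$. By Theorem \ref{thm-image}, it is not in the image of $\Phi$.
\end{proof}

\subsection{Graphs of Frobenius}
Let $C$ be a smooth projective $R$-curve with geometrically connected fibres of genus $\gamma\ge2$, and put $Y:=C\times_RC$. Let $\Gamma_p\subseteq Y_{\bF_p}$ be the graph of the Frobenius endomorphism $\phi$ of $C_{\bF_p}$, and let $I_p\subseteq\cO_Y$ be its ideal sheaf. The normal bundle $\cN:=(I_p/I_p^2)^\vee$ of $\Gamma_p$ in $Y$ fits in an exact sequence
\begin{equation}\label{eq-normal}
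0\to L\to\cN\to\cO_{\Gamma_p}\to0.
\end{equation}
Here the surjection is evaluation at $p\in I_p$. The line bundle $L$ is the normal bundle in $Y_{\bF_p}$. It is the pullback of the tangent bundle by $\phi$, so it has degree $p(2-2\gamma)<0$.

The next lemma is the well-known fact that Frobenius does not lift in genus at least two; see \cite{Ray}. We recall the argument.

\begin{lem}\label{lem-frob}
The sequence \eqref{eq-normal} does not split.
\end{lem}
\begin{proof}
A splitting is a morphism $I_p\to\cO_{\Gamma_p}$ sending $p$ to $1$. Its kernel defines a closed subscheme of $Y$ which is flat over $\bZ/p^2$ and reduces to $\Gamma_p$. The first projection from this subscheme to $C_{\bZ/p^2}$ is an isomorphism, since it is so modulo $p$. Hence the subscheme is the graph of an endomorphism $\widetilde\phi$ of $C_{\bZ/p^2}$ lifting $\phi$.

The differential of $\widetilde\phi$ vanishes modulo $p$. Dividing it by $p$ gives a morphism $\phi^*\Omega\to\Omega$ on $C_{\bF_p}$. For a local coordinate $t$, write $\widetilde\phi^*t=t^p+pv$. The morphism sends $\phi^*dt$ to $t^{p-1}dt+dv$, which is non-zero because $t^{p-1}dt$ is not exact. This contradicts $\deg\phi^*\Omega=p(2\gamma-2)>\deg\Omega$.
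\end{proof}

\begin{prop}\label{prop-vanish}
Let $D$ be a smooth connected projective curve over $\bF_p$, and let $\pi:D\to\Gamma_p$ be a finite morphism of degree less than $p$. Then $\Hom_Y(I_p,\pi_*\cO_D)=0$.
\end{prop}
\begin{proof}
The group in question is $H^0(D,\pi^*\cN)$. We have $H^0(D,\pi^*L)=0$ since $\deg L<0$. So it suffices to show that the connecting map $H^0(D,\cO_D)\to H^1(D,\pi^*L)$ is injective. This map is linear over the field $H^0(D,\cO_D)$, and it sends $1$ to the pullback of the class of \eqref{eq-normal}. That class is non-zero by Lemma \ref{lem-frob}. Since $\deg\pi$ is invertible, the trace splits $\cO_{\Gamma_p}\to\pi_*\cO_D$. Hence $H^1(\Gamma_p,L)\to H^1(D,\pi^*L)$ is injective, and the assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-no}}
(a) Apply Lemma \ref{lem-criterion} to $F=\cO_Y$, $Q_p=\cO_{\Gamma_p}$ and $G_p=(I_p)_{\bZ_{(p)}}$. The required vanishing is Proposition \ref{prop-vanish} for $\pi=\mathrm{id}$.

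(b) Choose a three-dimensional integral closed subscheme $V_\bQ\subseteq X_\bQ$ and a finite surjective morphism $V_\bQ\to\bP^3_\bQ$. Choose also a smooth projective geometrically connected curve of genus two over $\bQ$. A general projection maps its square finitely and birationally onto a surface in $\bP^3_\bQ$.

Lemma \ref{lem-criterion} allows us to discard finitely many primes, because a coherent sheaf extends over the discarded fibres. So we may enlarge $n$. We thus obtain a closed subscheme $V\subseteq X$, a curve $C$ as in the previous subsection, and finite morphisms
\[
f:V\to\bP^3_R,\qquad g:Y=C\times_RC\to\bP^3_R,
\]
with $f$ surjective. Let $Z$ be the support of the cokernel of $\cO_{\bP^3_R}\to g_*\cO_Y$. We may assume that $g^{-1}(Z)$ is flat over $R$ with fibres of dimension at most one. Fix $b$ such that $f_*\cO_V$ is locally generated by $b$ elements.

With respect to a fixed ample line bundle on $Y$, the fibres of $g^{-1}(Z)$ have constant degree, whereas the degree of $\Gamma_p$ tends to infinity with $p$. So for all large $p$ we have $p>b$ and $\Gamma_p\not\subseteq g^{-1}(Z)$. Fix such a prime, and let $\eta\notin Z$ be the image under $g$ of the generic point of $\Gamma_p$.

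Let $D$ be the normalization of an irreducible component of $\Gamma_p\times_{\bP^3_R}V$ which dominates $\Gamma_p$. It comes with finite morphisms $\pi:D\to\Gamma_p$ and $\nu:D\to V$ such that $f\nu=g\pi$ and $\deg\pi\le b$. Define sheaves on $V\subseteq X$ by
\[
F:=f^*g_*\cO_Y,\qquad G_p:=(f^*g_*I_p)_{\bZ_{(p)}},\qquad Q_p:=\nu_*\cO_D.
\]
Then $(G_p)_\bQ\simeq F_\bQ$. For $M\in\coh Y$, adjunction gives
\[
\Hom_X(f^*g_*M,Q_p)=\Hom_{\bP^3_R}(g_*M,g_*\pi_*\cO_D).
\]
We claim that each element $u$ of the right-hand side is $g_*\cO_Y$-linear. Let $y$ and $m$ be local sections of $g_*\cO_Y$ and $g_*M$. Then $u(ym)-yu(m)$ vanishes in the stalk at $\eta$, since $\cO_{\bP^3_R}\to g_*\cO_Y$ is surjective there. It is a function on an open subset of the integral curve $D$, whose generic point lies over $\eta$. Hence it is zero, which proves the claim.

Consequently $\Hom_X(f^*g_*M,Q_p)=\Hom_Y(M,\pi_*\cO_D)$. This group is non-zero for $M=\cO_Y$, and it is zero for $M=I_p$ by Proposition \ref{prop-vanish}. Now Lemma \ref{lem-criterion} applies. \qed

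\section{Torsion classes for the projective line over commutative rings}\label{sec-line}
In this section, $R$ is an arbitrary commutative Noetherian ring. We make Theorem \ref{thm-yes} explicit for $\bP^1_R$. For a subset $Z\subseteq\bP^1_R$, let $W(Z)$ be the set of prime ideals whose whole fibre is contained in $Z$.

\begin{thm}\label{thm-line}
There is a bijection between $\tors\bP^1_R$ and the set of pairs $(Z,\ell)$ such that
\begin{enumerate}[\rm(i)]
\item $Z$ is a specialization closed subset of $\bP^1_R$, and
\item $\ell:W(Z)\to\bZ\cup\{-\infty\}$ is a function with $\ell(\p)\le\ell(\q)$ whenever $\p\supseteq\q$.
\end{enumerate}
The torsion class corresponding to $(Z,\ell)$ consists of the sheaves $F$ such that $\Supp F\subseteq Z$ and $H^1(F_{\kappa(\p)}(-\ell(\p)-1))=0$ for all $\p\in W(Z)$ with $\ell(\p)\ne-\infty$.
\end{thm}

\subsection{The maps $\rr_{\p\q}$ for the projective line}
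Let $k$ be a field. For a set $S$ of closed points of $\bP^1_k$, let $\cS(S)$ consist of the sheaves supported in $S$. For $\ell\in\bZ$, let $\cT(\ell)$ consist of the sheaves $E$ with $H^1(E(-\ell-1))=0$, that is, those whose line bundle summands have degree at least $\ell$. Put $\cT(-\infty):=\coh\bP^1_k$.

These are all the torsion classes; compare \cite{GKR}. Indeed, a torsion class of finite length sheaves is determined by its simple objects. Any other torsion class contains some $\cO(m)$. It then contains $\cO(m+1)$, which is a quotient of $\cO(m)^{\oplus2}$, and all sheaves of finite length.

\begin{lem}\label{lem-r}
Let $\p\supseteq\q$ be prime ideals of $R$.
\begin{enumerate}[\rm(a)]
\item $\rr_{\p\q}(\cT(\ell))=\cT(\ell)$.
\item $\rr_{\p\q}(\cS(S))=\cS(S')$, where $S'$ consists of the closed points of $\bP^1_{\kappa(\q)}$ all of whose specializations in $\bP^1_{\kappa(\p)}$ lie in $S$.
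\end{enumerate}
\end{lem}
\begin{proof}
(a) The case $\ell=-\infty$ is clear. Let $\ell\in\bZ$ and $F\in\psi_\p(\cT(\ell))$. Top cohomology commutes with base change, so Nakayama's lemma gives $H^1(F(-\ell-1))=0$, and then $F_{\kappa(\q)}\in\cT(\ell)$. Conversely, the torsion class $\rr_{\p\q}(\cT(\ell))$ contains $\cO(\ell)$, so it contains $\cT(\ell)$.

(b) If $F\in\psi_\p(\cS(S))$, then the closed set $\Supp F$ meets the fibre over $\p$ inside $S$. So it meets the fibre over $\q$ inside $S'$. Conversely, let $x\in S'$. The structure sheaf of the closure of $x$ in $\bP^1_{R_\p}$ belongs to $\psi_\p(\cS(S))$, and its fibre over $\q$ is the simple sheaf at $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-line}}
Given a family $\cX$, let $Z\subseteq\bP^1_R$ be the union of the supports of the members of all $\cX^\p$. For $\p\in W(Z)$ we have $\cX^\p=\cT(\ell(\p))$ for a unique $\ell(\p)$. For $\p\notin W(Z)$ we have $\cX^\p=\cS(Z\cap\bP^1_{\kappa(\p)})$. In this way families correspond bijectively to pairs $(Z,\ell)$, where $Z$ is closed under specialization within each fibre and $\ell$ is any function $W(Z)\to\bZ\cup\{-\infty\}$.

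Let $\p\supseteq\q$. By Lemma \ref{lem-r}, the inclusion $\cX^\q\subseteq\rr_{\p\q}(\cX^\p)$ holds if and only if both of the following do: all specializations over $\p$ of points of $Z$ over $\q$ lie in $Z$, and $\ell(\p)\le\ell(\q)$ in case $\q\in W(Z)$. Hence $\cX$ is compatible if and only if (i) and (ii) hold. By Theorem \ref{thm-yes} and Proposition \ref{prop-embed}, $\Psi$ is a bijection from the compatible families to $\tors\bP^1_R$. The class $\Psi(\cX)$ is the one described in the statement. \qed

\end{document}
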